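\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\KL}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\amin}{\alpha_{min}}

\title{A short proof of rapid mixing for global Markov chains\\ under spectral independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Blanca and Zhang showed that, for fixed $q$ and bounded $\beta\Delta$, spectral independence makes the Swendsen--Wang dynamics for the $q$-state ferromagnetic Potts model mix in $O((\Delta\log n)^c)$ steps on $n$-vertex graphs of maximum degree $\Delta$. We give a short, self-contained proof, which yields the optimal bound $O(\log n)$ with a constant independent of $\Delta$. We also reprove their main technical result, the $k$-partite factorization of entropy for general spin systems, for arbitrary blocks and with a smaller constant. Their mixing bounds for the block and systematic scan dynamics follow. Both proofs study one polynomial, the expected conditional entropy of a random set containing each vertex independently with probability $t$, and both need only estimates on one or two spins at a time.
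\end{abstract}

\section{Introduction}

Spectral independence, introduced in~\cite{ALO20}, is a bound on the pairwise correlations of a spin system that controls the convergence of its Markov chains. On graphs of bounded degree it gives optimal mixing for the Glauber dynamics~\cite{CLV21} and for global chains, which update many spins at once~\cite{BCC22}. The constants for global chains in~\cite{BCC22} are exponential in the maximum degree. Blanca and Zhang~\cite{BZ23} made them polynomial. The purpose of this paper is to prove their upper bounds by a simpler argument.

A \emph{spin system} on an $n$-vertex graph $G=(V,E)$ is a distribution on $\{1,\dots,q\}^V$ of the form
\[
\mu(\sigma)\propto\prod_{\{u,v\}\in E}W_{uv}(\sigma_u,\sigma_v)\prod_{v\in V}W_v(\sigma_v),
\]
with nonnegative weights. The ferromagnetic Potts model with parameter $\beta>0$ has $W_{uv}(x,y)=e^{\beta\one(x=y)}$ and $W_v=1$; for $q=2$ it is the Ising model. We write $\Omega$ for the support of $\mu$ and $\Delta\ge1$ for the maximum degree of $G$.

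A \emph{pinning} $\tau$ on $\Lambda\subseteq V$ is an assignment of spins to $\Lambda$ that has positive probability. We denote by $\mu^\tau$ the law of $\sigma\sim\mu$ given $\sigma_\Lambda=\tau$, and we use subscripts for marginals, as in $\mu^\tau_v$ or $\mu^\tau_{uv}$. The influence matrix $\Psi^\tau$ is indexed by the pairs $(v,x)$ with $v\notin\Lambda$ and $\mu_v^\tau(x)>0$. Its entries are
\[
\Psi^\tau((u,x),(v,y))=\one(u\ne v)\big[\mu^\tau(\sigma_v=y\mid\sigma_u=x)-\mu^\tau(\sigma_v=y)\big].
\]

\begin{definition}[Spectral independence and bounded marginals]
The distribution $\mu$ is \emph{$\eta$-spectrally independent} if no $\Psi^\tau$ has an eigenvalue larger than $\eta$. It is \emph{$b$-marginally bounded} if every nonzero probability $\mu^\tau_v(x)$ is at least $b$.
\end{definition}

\noindent
These are the hypotheses of~\cite{BZ23}. We refer to the results of that paper by their numbers in the arXiv version.

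\subsection{The Swendsen--Wang dynamics}

A step of the Swendsen--Wang (SW) dynamics~\cite{SW87} keeps each monochromatic edge independently with probability $p=1-e^{-\beta}$. It then gives each connected component of the kept edges an independent uniform spin. The transition matrix $P_{SW}$ is reversible with respect to the Potts distribution. Theorem~1.2 of~\cite{BZ23} bounds its mixing time by $O((\Delta\log n)^c)$ when $q$, $\eta$ and $\beta\Delta$ are bounded. We prove the following under the same assumptions.

\begin{theorem}\label{thm:SW:intro}
Fix $q\ge2$ and $\eta,K>0$. If the $q$-state ferromagnetic Potts model on $G$ is $\eta$-spectrally independent and $\beta\Delta\le K$, then
\[
T_{mix}(P_{SW})=O(\log n),
\]
where the implied constant depends only on $q$, $\eta$ and $K$.
\end{theorem}

\noindent
Theorem~\ref{thm:SW} gives the constant explicitly. The order $\log n$ cannot be improved in general, even for bounded $\Delta$~\cite{BCP22}.

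It is known that $\eta=O(1/\delta)$ in each of the two regimes below; see~\cite{CLV20,CLV21} for the first and~\cite{BCC22} for the second, where Dobrushin's condition holds. In both we have $\beta\Delta\le3\log3$, so Theorem~\ref{thm:SW:intro} applies.

\begin{corollary}
Let $\delta\in(0,1)$ and $\Delta\ge3$. If $q=2$ and $\beta\le(1-\delta)\log\frac{\Delta}{\Delta-2}$, or if $q\ge3$ and $\beta\le2(1-\delta)/\Delta$, then $T_{mix}(P_{SW})=O(\log n)$ with a constant depending only on $q$ and $\delta$.
\end{corollary}

Two recent papers prove related bounds for bounded degree. Blanca, Gheissari, Park and Zhang~\cite{BGPZ26} compare the spectral gap and the modified log-Sobolev constant of the SW dynamics with those of the Glauber dynamics. Chen, Ju, Miao, Yin and Zhang~\cite{CJMYZ26} obtain $O(\log n)$ mixing for the Ising model with an external field, with a constant polynomial in $\Delta$. We do not know of an earlier bound under spectral independence that is free of $\Delta$.

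The proof in~\cite{BZ23} starts from the uniform block factorization of~\cite{CLV21,BCC22}. It splits a random block into connected components, bounds their sizes, proves a spectral gap on each, and recombines them into a $k$-partite factorization. It then passes to the SW dynamics through the edge-spin factorization of~\cite{BCP22,BCC22}. We keep only the first step, which we prove directly, and replace the others by two observations. Toss the coins of all edges before looking at the spins, and let $I$ be the set of vertices at which every coin fails.
\begin{enumerate}
\item The SW step never reads the spins on $I$, so it loses all the relative entropy that they carry.
\item The set $I$ contains a random set with independent membership and density $e^{-2\beta\Delta}/3$.
\end{enumerate}
The idea of looking at isolated vertices comes from Blanca, Chen and Vigoda~\cite{BCV20}, who used them to bound the spectral gap of the SW dynamics. The second observation is proved by independent thinning, a device of Liggett, Schonmann and Stacey~\cite{LSS97}.

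\subsection{The block dynamics}

Let $\alpha$ be a distribution on subsets of $V$, and assume that $\amin:=\min_v\Pr_{B\sim\alpha}[v\in B]$ is positive. The heat-bath block dynamics $P_\alpha$ draws $B\sim\alpha$ and resamples the spins on $B$ from $\mu$ given the other spins. As in~\cite{BZ23}, we assume that $\mu$ is totally-connected (Definition~\ref{def:tc}).

\begin{theorem}\label{thm:blocks:intro}
If a totally-connected spin system is $\eta$-spectrally independent and $b$-marginally bounded, then
\[
T_{mix}(P_\alpha)=O\Big(\amin^{-1}\,(5\Delta/b^4)^{1+\eta/b}\log(n/b)\Big).
\]
\end{theorem}

\noindent
This improves Theorem~1.10 of~\cite{BZ23}. It follows from a factorization of entropy, Theorem~\ref{thm:GBF}, that contains the $k$-partite factorization of~\cite{BZ23} as a special case.

Here too we avoid connected components. We differentiate the entropy of a random set with respect to its density, which gives one term for each vertex. At density $O(b^4/\Delta)$, an inequality for two spins shows that the vertices with a neighbor in the set contribute at most half of this derivative. The other vertices are handled by the Markov property.

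\subsection{The systematic scan dynamics}

For an ordering $\phi$ of $V$, a step of the scan $P_\phi$ applies single-site heat-bath updates in the order $\phi$ and then in reverse. A spin system is \emph{monotone} if the spins at each vertex can be ordered so that its conditional law is stochastically increasing in the other spins. Inserting Theorem~\ref{thm:GBF} into the censoring argument of~\cite{BZ23} improves their Theorem~1.6.

\begin{corollary}\label{cor:scan}
If the system in Theorem~\ref{thm:blocks:intro} is also monotone, then for every ordering $\phi$,
\[
T_{mix}(P_\phi)=O\Big(\Delta\,(5\Delta/b^4)^{1+\eta/b}\log(n/b)\Big).
\]
\end{corollary}

\noindent
Blanca and Rafid~\cite{BR26} have recently treated the scan without monotonicity, with a constant exponential in $\Delta$. Their proof also uses bounded marginals and total connectivity to control the entropy on a pair of sites.

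\section{Preliminaries}

\subsection{Mixing times and relative entropy}

The relative entropy is $\KL(\nu\mid\mu)=\sum_\sigma\nu(\sigma)\log\frac{\nu(\sigma)}{\mu(\sigma)}$. For $f\ge0$ we write $\Ent_\mu(f)=\E_\mu[f\log f]-\E_\mu[f]\log\E_\mu[f]$, so that $\Ent_\mu(\nu/\mu)=\KL(\nu\mid\mu)$. We use four textbook properties of $\KL$: the chain rule, joint convexity, the data processing inequality $\KL(\nu Q\mid\mu Q)\le\KL(\nu\mid\mu)$ for a Markov kernel $Q$, and Pinsker's inequality $2\|\nu-\mu\|_{TV}^2\le\KL(\nu\mid\mu)$.

For a chain $P$ reversible with respect to $\mu$, let $T_{mix}(P,\varepsilon)$ be the least $t$ with $\max_\sigma\|P^t(\sigma,\cdot)-\mu\|_{TV}\le\varepsilon$, and let $T_{mix}(P)=T_{mix}(P,1/4)$. The chain has \emph{relative entropy decay with rate $r$} if
\[
\KL(\nu P\mid\mu)\le(1-r)\,\KL(\nu\mid\mu)\qquad\text{for every distribution $\nu$ on $\Omega$}.
\]
If $\mu$ is $b$-marginally bounded, then $\mu(\sigma)\ge b^n$ on $\Omega$, so $\KL(\nu\mid\mu)\le n\log(1/b)\le n/b$. By Pinsker's inequality, decay with rate $r$ then gives
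\begin{equation}\label{eq:tmix}
T_{mix}(P,\varepsilon)\le\Big\lceil\frac1r\log\frac{n}{2b\varepsilon^2}\Big\rceil.
\end{equation}
The \emph{modified log-Sobolev constant} $\rho(P)$ is the largest $\rho$ such that $\rho\,\Ent_\mu(f)\le\E_\mu[(f-Pf)\log f]$ for all $f>0$. The right-hand side is at least $\Ent_\mu(f)-\Ent_\mu(Pf)$, because $\E_\mu[Pf\log(Pf/f)]\ge0$. Hence decay with rate $r$ also gives $\rho(P)\ge r$.

\subsection{General spin systems}

Let $N(v)$ be the neighborhood of $v$. Every spin system has the \emph{Markov property}: if $\tau$ pins all of $N(v)$ but not $v$, then $\mu_v^\tau$ depends only on the spins of $\tau$ on $N(v)$. The next condition is needed only in Sections~\ref{sec:blocks} and~\ref{sec:scan}.

\begin{definition}\label{def:tc}
The distribution $\mu$ is \emph{totally-connected} if, for every pinning $\tau$, one can move between any two configurations in the support of $\mu^\tau$ by changing one spin at a time without leaving that support.
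\end{definition}

\section{Swendsen--Wang dynamics on general graphs}

We prove the following explicit form of Theorem~\ref{thm:SW:intro}.

\begin{theorem}\label{thm:SW}
Suppose that the $q$-state ferromagnetic Potts model on $G$ is $\eta$-spectrally independent and $b$-marginally bounded. Then $P_{SW}$ has relative entropy decay with rate
\[
r=(b^2/3)^{1+\eta/b}.
\]
Consequently $\rho(P_{SW})\ge r$ and $T_{mix}(P_{SW})\le\lceil r^{-1}\log(8n/b)\rceil$.
\end{theorem}

\noindent
Given all the other spins, each spin at a vertex has probability at least $e^{-\beta\Delta}/q$. By averaging, the same is true under any pinning of other vertices. So we may take $b=e^{-K}/q$, and Theorem~\ref{thm:SW:intro} follows.

\begin{remark}\label{rem:compare}
Let $\kappa=2+\lceil2\eta/b\rceil$ and let $\chi$ be the chromatic number of $G$. Theorem~3.1 of~\cite{BZ23} states that
\[
\rho(P_{SW})^{-1}=O\big(\chi\,(C\Delta\log n)^\kappa(\eta+1)^{5\kappa}b^{-2-6\kappa}\big),
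\]
and that the mixing time is at most of the order of this bound times $\log n$. Theorem~\ref{thm:SW} implies both statements, since $1+\eta/b\le\kappa-1$ and $\log(8n/b)=O(b^{-1}\log n)$.
\end{remark}

\subsection{Factorization of entropy}\label{sec:fact}

In this subsection $\mu$ is any spin system and $\nu$ is a fixed distribution on $\Omega$. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$. For $S\subseteq V$ and $v\in V$, define
\[
h(S)=\KL(\nu\mid\mu)-\KL(\nu_{V\setminus S}\mid\mu_{V\setminus S}),\qquad D_v(S)=h(S)-h(S-v).
\]
Thus $h(S)$ is the relative entropy lost by erasing the spins on $S$. The function $h$ is non-decreasing, with $h(\emptyset)=0$ and $h(V)=\KL(\nu\mid\mu)$. The increments $D_v(S)$ are nonnegative and vanish for $v\notin S$.

For $R\subseteq S$, the chain rule gives
\[
h(S)-h(S\setminus R)=\E_\tau[H_R^\tau],\qquad\text{where }\ \tau\sim\nu_{V\setminus S}\ \text{ and }\ H_R^\tau:=\KL(\nu^\tau_R\mid\mu^\tau_R).
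\]
In particular, for distinct $u,v\in S$,
\begin{equation}\label{eq:D}
D_v(S)=\E_\tau[H_v^\tau],\qquad D_v(S-u)=\E_\tau[H_{uv}^\tau-H_u^\tau].
\end{equation}

Let $S_t\subseteq V$ contain each vertex independently with probability $t$, and set
\[
F(t)=\E[h(S_t)].
\]
For any set function $g$, differentiating the polynomial $\E[g(S_t)]$ one vertex at a time gives
\begin{equation}\label{eq:russo}
t\,\frac{d}{dt}\E[g(S_t)]=t\sum_v\E[g(S_t+v)-g(S_t-v)]=\sum_v\E[g(S_t)-g(S_t-v)].
\end{equation}
Taking $g=h$ and then $g=\sum_vD_v$, we obtain
\begin{equation}\label{eq:derivs}
tF'(t)=\sum_v\E[D_v(S_t)],\qquad t^2F''(t)=\sum_{u\ne v}\E[D_v(S_t)-D_v(S_t-u)].
\end{equation}
The last sum is over ordered pairs; the omitted terms $u=v$ add up to $t(tF')'-t^2F''=tF'$.

Spectral independence enters the paper only through the next lemma, proved in Section~\ref{sec:ubf}.

\begin{lemma}\label{lem:ubf}
If $\mu$ is $\eta$-spectrally independent and $b$-marginally bounded, then for every $\theta\in(0,1]$,
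\[
F(\theta)\ge\theta^{1+\eta/b}\,\KL(\nu\mid\mu).
\]
\end{lemma}

\noindent
This is a form of the uniform block factorization of~\cite{CLV21,BCC22}, and our estimate for a pair of sites follows the local step in~\cite{BCC22}. Using $S_t$ in place of a set of fixed size turns their recursion into a differential inequality and removes the lower bound on $n$.

\subsection{Proof of the main result: Theorem~\ref{thm:SW}}

Let $\omega\subseteq E$ contain each edge independently with probability $p=1-e^{-\beta}$. Let $I=I(\omega)$ be the set of vertices incident to no edge of $\omega$. The following lemma is proved in Section~\ref{sec:iso}.

\begin{lemma}\label{lem:iso}
For $\theta=e^{-2\beta\Delta}/3$, there is a coupling in which $S_\theta\subseteq I$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:SW}]
To perform an SW step from $\sigma$, draw $\omega$ independently of $\sigma$, keep the monochromatic edges of $\omega$, and recolor the components. Given $\omega$, this procedure reads only $\sigma_{V\setminus I}$. Hence there are Markov kernels $Q_\omega$ such that $\nu P_{SW}=\E_\omega[\nu_{V\setminus I}Q_\omega]$ for every $\nu$. Since $\mu=\mu P_{SW}$, joint convexity and data processing give
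\[
\KL(\nu P_{SW}\mid\mu)\le\E_\omega\big[\KL(\nu_{V\setminus I}\mid\mu_{V\setminus I})\big]=\KL(\nu\mid\mu)-\E_\omega[h(I)].
\]
As $h$ is non-decreasing, Lemmas~\ref{lem:iso} and~\ref{lem:ubf} yield
\[
\E_\omega[h(I)]\ge F(\theta)\ge\theta^{1+\eta/b}\,\KL(\nu\mid\mu),\qquad\theta=e^{-2\beta\Delta}/3.
\]
Finally, pin all the neighbors of a vertex of degree $\Delta$ to spin $1$. That vertex then has spin $2$ with probability $1/(e^{\beta\Delta}+q-1)$. Thus $b\le e^{-\beta\Delta}$ and $\theta\ge b^2/3$.
\end{proof}

\subsection{Independent random blocks: Proof of Lemma~\ref{lem:ubf}}\label{sec:ubf}

\begin{proof}[Proof of Lemma~\ref{lem:ubf}]
Fix $S\subseteq V$ and $\tau$ in the support of $\nu_{V\setminus S}$. Write $f_R=\nu^\tau_R/\mu^\tau_R$, and take variances and covariances under $\mu^\tau$. For distinct $u,v\in S$, the inequality $\log z\le z-1$ gives
\[
H_u^\tau+H_v^\tau-H_{uv}^\tau=\E_{\nu^\tau}\Big[\log\frac{f_uf_v}{f_{uv}}\Big]\le\E_{\mu^\tau}[f_uf_v]-1=\Cov(f_u,f_v).
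\]
The matrix $\Psi^\tau$ is self-adjoint for the inner product with weights $\mu_v^\tau(x)$. Evaluating its quadratic form at the vector $(v,x)\mapsto f_v(x)-1$, we get
\[
\sum_{u\ne v\in S}\Cov(f_u,f_v)\le\eta\sum_{v\in S}\Var(f_v).
\]
The numbers $|\nu_v^\tau(x)-\mu_v^\tau(x)|$ are each at most $\|\nu_v^\tau-\mu_v^\tau\|_{TV}$, and their sum is twice that distance. So by Pinsker's inequality,
\[
\Var(f_v)=\sum_x\frac{(\nu_v^\tau(x)-\mu_v^\tau(x))^2}{\mu_v^\tau(x)}\le\frac2b\,\|\nu_v^\tau-\mu_v^\tau\|_{TV}^2\le\frac1b\,H_v^\tau.
\]
Combine the three displays and average over $\tau$. By~\eqref{eq:D}, the result is
\[
\sum_{u\ne v}\big[D_v(S)-D_v(S-u)\big]\le\frac\eta b\sum_vD_v(S),
\]
where the terms involving a vertex outside $S$ are zero.

Now take $S=S_t$. By~\eqref{eq:derivs} we have $tF''(t)\le(\eta/b)F'(t)$, which says that $t^{-\eta/b}F'(t)$ is non-increasing on $(0,1]$. Since $F(0)=0$ and $F(1)=\KL(\nu\mid\mu)$,
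\[
F(\theta)=\theta\int_0^1F'(\theta t)\,dt\ge\theta^{1+\eta/b}\int_0^1F'(t)\,dt=\theta^{1+\eta/b}\,\KL(\nu\mid\mu).\qedhere
\]
\end{proof}

\subsection{Isolated vertices: Proof of Lemma~\ref{lem:iso}}\label{sec:iso}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Let $J$ be a uniformly random subset of $I$, so that $\Pr[J=U\mid\omega]=\one(U\subseteq I)\,2^{-|I|}$. Fix $v\in V$ and $U\subseteq V-v$. Split $\omega$ into its $X$ edges at $v$ and the set $\omega_0$ of its other edges. The variable $X$ is binomial with parameters $|N(v)|$ and $p$, and is independent of $\omega_0$.

Put $I_0=I(\omega_0)$ and $w=\one(U\subseteq I_0)\,2^{-|I_0|}$. Then $v\in I_0$, $I\subseteq I_0$ and $|I|\ge|I_0|-X-1$. Moreover, $I=I_0$ if $X=0$. Therefore
\begin{align*}
\Pr[J=U\mid\omega_0]&\le w\,\E[2^{X+1}]\le2(1+p)^\Delta w\le2e^{\beta\Delta}w,\\
\Pr[J=U+v\mid\omega_0]&=w\Pr[X=0]\ge e^{-\beta\Delta}w.
\end{align*}
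Averaging over $\omega_0$ gives $\Pr[J=U]\le2e^{2\beta\Delta}\Pr[J=U+v]$. Thus, given $J-v$, the vertex $v$ belongs to $J$ with probability at least $1/(1+2e^{2\beta\Delta})\ge\theta$. The same bound holds when we condition on only some of the other vertices. Revealing $J$ one vertex at a time now couples it with $S_\theta$ so that $S_\theta\subseteq J\subseteq I$.
\end{proof}

\section{General block dynamics}\label{sec:blocks}

We return to general spin systems and prove the factorization behind Theorem~\ref{thm:blocks:intro}.

\begin{theorem}\label{thm:GBF}
Let $\mu$ be a totally-connected spin system that is $\eta$-spectrally independent and $b$-marginally bounded. Set $C_*=2(5\Delta/b^4)^{1+\eta/b}$. For every distribution $\alpha$ on subsets of $V$ and every $f:\Omega\to\mathbb R_{\ge0}$,
\begin{equation}\label{eq:GBF}
\amin\,\Ent_\mu(f)\le C_*\,\E_{B\sim\alpha}\,\E_{\tau\sim\mu_{V\setminus B}}\big[\Ent_{\mu^\tau}(f)\big].
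\end{equation}
In particular, for every partition of $V$ into independent sets $V_1,\dots,V_k$,
\begin{equation}\label{eq:KPF}
\Ent_\mu(f)\le C_*\sum_{j=1}^k\E_{\tau\sim\mu_{V\setminus V_j}}\big[\Ent_{\mu^\tau}(f)\big].
\end{equation}
\end{theorem}

\begin{remark}
Inequality~\eqref{eq:KPF} is the $k$-partite factorization of entropy. Theorem~3.3 of~\cite{BZ23} proves it with each of the constants $(C(\eta+1)^5\Delta\log n/b^6)^\kappa$ and $(C(\eta+1)^5\Delta^4/b^6)^\kappa$, where $C$ is universal and $\kappa$ is as in Remark~\ref{rem:compare}. Both follow from $C_*\le(10\Delta/b^4)^\kappa$.
\end{remark}

\subsection{Proof of the main technical theorem: Theorem~\ref{thm:GBF}}

We keep the notation of Section~\ref{sec:fact}. The proof uses two bounds on $D_v(S)$, proved in Section~\ref{sec:local}. The first is a standard consequence of conditional independence; compare~\cite{CP21}.

\begin{lemma}\label{lem:markov}
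If $v\in S\cap B$ and $N(v)\cap S=\emptyset$, then $D_v(S)\le D_v(S\cap B)$.
\end{lemma}

\begin{lemma}\label{lem:pair}
If $\mu$ is totally-connected and $b$-marginally bounded, then for all distinct $u,v\in S$,
\[
D_v(S)\le b^{-4}\big[D_v(S-u)+D_u(S-v)\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:GBF}]
By homogeneity we may assume that $\nu=f\mu$ is a probability distribution. Then $\Ent_\mu(f)=\KL(\nu\mid\mu)$ and $\E_{\tau\sim\mu_{V\setminus B}}[\Ent_{\mu^\tau}(f)]=h(B)$. Let $B\sim\alpha$ be independent of $S_t$, and put $F_\alpha(t)=\E[h(S_t\cap B)]$.

For every $S$ and $v$,
\begin{equation}\label{eq:split}
D_v(S)\le\amin^{-1}\,\E_B[D_v(S\cap B)]+b^{-4}\sum_{u\in N(v)}\one(u,v\in S)\big[D_v(S-u)+D_u(S-v)\big].
\end{equation}
Indeed, the left-hand side is zero if $v\notin S$. If $v\in S$ has no neighbor in $S$, the first term suffices by Lemma~\ref{lem:markov}. Otherwise a single term of the sum suffices by Lemma~\ref{lem:pair}.

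The event $u\in S_t$ is independent of $S_t-u$, so for $0<t<1$,
\[
\E\big[\one(u\in S_t)D_v(S_t-u)\big]=\frac t{1-t}\,\E\big[\one(u\notin S_t)D_v(S_t)\big]\le\frac t{1-t}\,\E[D_v(S_t)].
\]
Take $S=S_t$ in~\eqref{eq:split}, sum over $v$, and take expectations. By~\eqref{eq:russo} we have $\sum_v\E[D_v(S_t\cap B)]=tF_\alpha'(t)$. Using~\eqref{eq:derivs} and dividing by $t$, we get
\[
F'(t)\le\amin^{-1}F_\alpha'(t)+\frac{2\Delta t}{b^4(1-t)}\,F'(t).
\]
For $t\le\theta:=b^4/(5\Delta)$ the last coefficient is at most $1/2$, and hence $\amin F'(t)\le2F_\alpha'(t)$. Integrate from $0$ to $\theta$. By Lemma~\ref{lem:ubf} and the monotonicity of $h$,
\[
\amin\,\theta^{1+\eta/b}\,\KL(\nu\mid\mu)\le\amin F(\theta)\le2F_\alpha(\theta)\le2\,\E_B[h(B)].
\]
This is~\eqref{eq:GBF}. Taking $\alpha$ uniform on $V_1,\dots,V_k$ gives~\eqref{eq:KPF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks:intro}]
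By the chain rule, a heat-bath update of $B$ lowers the relative entropy by exactly $h(B)$. By convexity, $\KL(\nu P_\alpha\mid\mu)\le\KL(\nu\mid\mu)-\E_B[h(B)]$. So Theorem~\ref{thm:GBF} gives relative entropy decay with rate $\amin/C_*$, and~\eqref{eq:tmix} applies.
\end{proof}

\subsection{Local estimates: Proofs of Lemmas~\ref{lem:markov} and~\ref{lem:pair}}\label{sec:local}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
Draw $\sigma\sim\nu$, and let $\tau$ and $\xi$ be its restrictions to $V\setminus S$ and to the larger set $V\setminus(S\cap B)$. Both pin $N(v)$ and neither pins $v$, so $\mu_v^\tau=\mu_v^\xi$ by the Markov property. Also $\nu_v^\tau=\E[\nu_v^\xi\mid\tau]$. Convexity gives $H_v^\tau\le\E[H_v^\xi\mid\tau]$, and the lemma follows from~\eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Fix $\tau$ in the support of $\nu_{V\setminus S}$, and define $f_u,f_v$ as in Section~\ref{sec:ubf}. Consider the probability distributions
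\[
\pi_1(x,y)=f_u(x)\,\mu_{uv}^\tau(x,y),\qquad\pi_2(x,y)=f_v(y)\,\mu_{uv}^\tau(x,y).
\]
Form the bipartite graph on the supports of $\mu_u^\tau$ and $\mu_v^\tau$ whose edges are the pairs $(x,y)$ in the support of $\mu_{uv}^\tau$. Changing one spin of a configuration changes at most one of $\sigma_u,\sigma_v$, so total connectivity makes this graph connected. Each edge has $\mu^\tau_{uv}(x,y)\ge b^2$. Following a simple path from a maximizer of $f_v$ to a minimizer, we find
\[
\max f_v-\min f_v\le\sum_{\text{edges }(x,y)}|f_u(x)-f_v(y)|\le2b^{-2}\,\|\pi_1-\pi_2\|_{TV}.
\]
Since $\log z\le z-1$, we have $H_v^\tau\le\Var(f_v)\le\frac14(\max f_v-\min f_v)^2$. The triangle inequality and Pinsker's inequality now give
\[
b^4H_v^\tau\le\|\pi_1-\pi_2\|_{TV}^2\le\KL(\nu_{uv}^\tau\mid\pi_1)+\KL(\nu_{uv}^\tau\mid\pi_2)=(H_{uv}^\tau-H_u^\tau)+(H_{uv}^\tau-H_v^\tau).
\]
Averaging over $\tau$ and using~\eqref{eq:D} completes the proof.
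\end{proof}

\section{Systematic scan dynamics}\label{sec:scan}

For completeness we include the deduction of Corollary~\ref{cor:scan}, which follows~\cite{BZ23}. In a totally-connected monotone system, a maximal element of $\Omega$ lies above all the others. Indeed, by monotonicity no single-site move leaves the set of configurations below it, and $\Omega$ is connected. Call this element $+$, and define $-$ symmetrically.

We use the censoring inequality of Peres and Winkler~\cite{PW13}: if a fixed sequence of single-site heat-bath updates is applied to $+$ in a monotone system, then omitting some of the updates makes the final law stochastically larger. From $-$, it makes the final law stochastically smaller.

\begin{proof}[Proof of Corollary~\ref{cor:scan}]
Let $\alpha$ be uniform on a partition of $V$ into at most $\Delta+1$ independent sets. Let $X_t^\pm$ and $Y_t^\pm$ be the chains $P_\phi$ and $P_\alpha$ started at $\pm$. An update of an independent set is a scan with some updates omitted. Applying the censoring inequality to each sequence of blocks shows that $Y_t^+$ stochastically dominates $X_t^+$, and that $X_t^-$ dominates $Y_t^-$.

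Let $m(\sigma)=\sum_v\mathrm{rank}(\sigma_v)$, where the rank is taken among the at most $1/b$ spins that $v$ can have. This function is strictly increasing and takes integer values in $[0,n/b]$. Under the monotone grand coupling every trajectory of $P_\phi$ stays between $X_t^-$ and $X_t^+$. Hence
\begin{align*}
\max_\sigma\|P_\phi^t(\sigma,\cdot)-\mu\|_{TV}&\le\Pr[X_t^+\ne X_t^-]\le\E[m(X_t^+)]-\E[m(X_t^-)]\\
&\le\E[m(Y_t^+)]-\E[m(Y_t^-)]\le\frac{2n}b\max_\sigma\|P_\alpha^t(\sigma,\cdot)-\mu\|_{TV}.
\end{align*}
So $T_{mix}(P_\phi)\le T_{mix}(P_\alpha,b/(8n))$. The chain $P_\alpha$ has relative entropy decay with rate $1/((\Delta+1)C_*)$, and the bound follows from~\eqref{eq:tmix}.
\end{proof}

\end{document}
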